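\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{conv}[equation]{Conventions}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\newcommand{\sT}{\mathscr{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Alg}{\bC[\sT]}
\newcommand{\SC}{\Sigma_{\bC}}
\newcommand{\OC}{\Omega_{\bC}}
\newcommand{\etC}{\eta_{\bC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\re}[1]{\lvert #1\rvert}

\title{Group completions and the two out of six property}
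\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recognition principle and the homotopical
monadicity theorem of Kong, May, and Zou. The usual passage from free algebras
to all algebras commutes an auxiliary group completion functor past the
realization of a bar resolution. We replace that step by one naturality diagram
and the two out of six property. The diagram also determines exactly when the
axiomatic recognition principle holds. For algebras that are not grouplike, an
example shows that some condition on the auxiliary functor is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The recognition principle of \cite{MayGeo,MayPerm} is proven in two stages. An
approximation theorem identifies the group completion of a free algebra, and a
simplicial argument passes from free algebras to all algebras. Kong, May, and
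Zou \cite{KMZ} axiomatize the second stage. Our purpose is to simplify it.

\subsection{The theorems and their hypotheses}

Let $\Sigma\colon\sT\to\sS$ be left adjoint to $\Omega$, and let $\bC$ be a
monad on $\sT$ that acts naturally on the objects $\Omega Z$. Then $\Omega$
lifts to a functor $\OC$ with values in $\bC$-algebras, and $\OC$ has a left
adjoint $\SC$. The main results of \cite{KMZ}, numbered as they are there, say
the following.

\begin{thm}\label{rec}
Every $\bC$-algebra $Y$ has a functorial replacement $\zeta\colon\ol Y\to Y$,
which is a map of algebras and a homotopy equivalence in $\sT$, for which the
unit $\etC\colon\ol Y\to\OC\SC\ol Y$ is a group completion. In particular, this
unit is a weak equivalence when $Y$ is grouplike.
\end{thm}

\begin{thm}\label{mon}
The functors $Y\mapsto\SC\ol Y$ and $\OC$ induce an adjoint equivalence between
the homotopy categories of grouplike $\bC$-algebras and of $\Omega$-connective
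objects of $\sS$.
\end{thm}

The hypotheses in \cite{KMZ} are Assumptions \ref{A} through \ref{E}, recalled
below. They include the approximation theorem and the existence of some natural
group completion $g\colon Y\to\bG Y$. The proof in \cite[Section 3.1]{KMZ} also
uses, without argument, that
\begin{equation}\tag{$*$}\label{star}
\zeta\colon B(\bG\bC,\bC,Y)\longrightarrow\bG Y
\quad\text{is a weak equivalence for every algebra $Y$.}
\end{equation}
This is the substantial step. The extra degeneracy of the bar resolution does
not give it, because that degeneracy is not a map of algebras and so $\bG$
cannot be applied to it. In topology one can prove \eqref{star} by unwinding the
construction of $\bG$ and commuting each ingredient past realization. Our
argument does not look inside $\bG$. It proves the following precise statement.

\begin{thm}\label{precise}
Under Assumptions \ref{A} through \ref{E}, Theorems \ref{rec} and \ref{mon} hold
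in each of the following cases.
\begin{enumerate}[(a)]
\item $\bG$ takes values in $\bC$-algebras, $g$ is a map of algebras, and the
weak equivalences of $\sT$ satisfy two out of six.
\item Group completion has its usual homological meaning (Definition \ref{hom}).
\item Statement \eqref{star} holds.
\end{enumerate}
Given two out of six, Theorem \ref{mon} and the grouplike case of Theorem
\ref{rec} hold with no condition on $\bG$.
\end{thm}

\emph{Two out of six} means that $a$, $b$, and $c$ are weak equivalences
whenever $ba$ and $cb$ are. It holds in every model category and in all of the
examples of \cite{KMZ}.

Case (c) is the full generality in which the argument of \cite{KMZ} applies, and
it is best possible: \eqref{star} follows from Theorem \ref{rec} for the bar
construction. Cases (a) and (b), and the last sentence, dispense with
\eqref{star}. The definition of $\bG$ in \cite[Section 2.3]{KMZ} places $g$ both
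in an auxiliary category $\sH$ and in $\Alg$. The second reading is the
condition on $\bG$ in (a). We take the first, weaker, reading as Assumption
\ref{D}, since the topological examples require it. On that reading, Assumptions
\ref{A} through \ref{E} alone do \emph{not} imply Theorem \ref{rec} for algebras
that are not grouplike (Example \ref{counter}).

\subsection{The idea of the proof}

Put $A=\ol Y$ and $L=\OC\SC$. We want the last arrow in
\[
\ol A\longrightarrow B(\bG\bC,\bC,A)\longrightarrow\bG A
\xrightarrow{\ \bG\etC\ }\bG LA
\]
to be a weak equivalence. Up to equivalence, the first two arrows compose to
$g$. The approximation theorem implies that the last two compose to a weak
equivalence. If $Y$ is grouplike, two out of six finishes the proof, and the
middle arrow never has to be understood. For general $Y$ we read the same three
arrows after applying $\bG$ or homology.

Sections \ref{CAT} and \ref{HOM} set out the context, Section \ref{PROOFS}
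contains the proofs, and Section \ref{SHARP}, which the proofs do not use,
discusses sharpness. We quote no lemma from \cite{KMZ} or its companion
\cite{KMZ0}. We do not need the map of monads $\bC\to\Omega\Sigma$, the
formalism of $\bC$-functors, or the identification of $\etC$ with a composite of
maps of two-sided bar constructions.

\subsection{Remarks on related papers}

The bar resolution and the overall strategy are due to May \cite{MayGeo}. So is
the idea of applying $\bG$ to that resolution levelwise
\cite[Theorem 2.3]{MayPerm}, and the top row and left square of our diagram
\eqref{ladder} appear in \cite[Section 3.1]{KMZ}. What we add is to evaluate at
$\ol Y$ rather than $Y$, to complete the diagram on the right, and to conclude
by two out of six. The first half of Lemma \ref{double} and its bisimplicial
proof come from \cite[Section 2.3]{KMZ0}; the same proof gives the second half,
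which is what the diagram needs. The deduction of Theorem \ref{mon} from Theorem
\ref{rec} is the standard one, as in \cite[Section 3.3]{KMZ}. The two out of six
property is from \cite{DHKS}.

The commutation of the topological $\bG$ with realization is proven in
\cite[Section 3]{BBPTY}. Vieira \cite{Vieira} axiomatizes May's proof in model
categories. Juran \cite{Juran} deduces an equivariant recognition principle from
an approximation theorem by $\infty$-categorical monadicity. There group
completion is a left adjoint by definition, whereas no universal property is
assumed here.

\section{The categorical context}\label{CAT}

\subsection{Assumption A and the left adjoint}

\begin{ass}\label{A}
We are given cocomplete categories $\sT$ and $\sS$, a functor
$\Sigma\colon\sT\to\sS$ with right adjoint $\Omega$, and a monad $\bC$ on $\sT$
acting naturally on the objects $\Omega Z$.
\end{ass}

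An \emph{algebra} will mean a $\bC$-algebra $(Y,\theta)$. Write $F$ and $U$ for
the free and forgetful functors between $\sT$ and the category $\Alg$ of
algebras, so that $\bC=UF$ and $\Omega=U\OC$. We write $\eta$ and $\varepsilon$
for units and counits and usually omit $U$. Let $\alpha\colon FX\to\OC\Sigma X$
be the map of algebras that extends $\eta\colon X\to\Omega\Sigma X$. The
following is a case of the adjoint triangle theorem \cite{Dubuc}.

\begin{lem}\label{adj}
$\OC$ has a left adjoint $\SC$. We may identify $\SC F$ with $\Sigma$, and the
unit $\etC$ at $FX$ is then $\alpha$.
\end{lem}

\begin{proof}
We have $\Alg(FX,\OC Z)\cong\sT(X,\Omega Z)\cong\sS(\Sigma X,Z)$, and $\alpha$
corresponds to the identity of $\Sigma X$. Any algebra $Y$ is the coequalizer of
its canonical presentation $F\bC Y\rightrightarrows FY$. Hence $\Alg(Y,\OC -)$
is represented by the coequalizer $\SC Y$ of the corresponding pair
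$\Sigma\bC Y\rightrightarrows\Sigma Y$.
\end{proof}

\subsection{Two resolutions}\label{RES}

For an algebra $Y$ and an object $Z$ of $\sS$, put
\[
R_qY=(FU)^{q+1}Y\qquad\text{and}\qquad D_qZ=(\Sigma\Omega)^{q+1}Z .
\]
With faces given by counits and degeneracies by units, these are simplicial
objects of $\Alg$ and $\sS$, augmented to $R_{-1}Y=Y$ and $D_{-1}Z=Z$.

Call an augmented simplicial object \emph{split} if it has an extra degeneracy.
Every functor preserves split objects, and the augmentation of a split object is
a simplicial homotopy equivalence. The units split
\[
UR_*Y,\qquad R_*FX,\qquad\text{and}\qquad D_*\Sigma X;
\]
see \cite[Propositions 9.8 and 9.9]{MayGeo}.

\section{The homotopical context}\label{HOM}

\subsection{Assumptions B and C: realization}

We write $\zeta$ for the realization of any augmentation.

\begin{ass}\label{B}
The categories $\sT$ and $\sS$ have notions of homotopy and classes of weak
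equivalences, which contain the homotopy equivalences and satisfy two out of
three. A map of algebras is a weak equivalence if it is one in $\sT$. The
functors $\Sigma$, $\Omega$, and $\bC$ preserve weak equivalences. Simplicial
objects of $\sT$ and $\sS$ have realizations $\re{-}$, subject to the following.
\begin{enumerate}[(i)]
\item Realization is a left adjoint, preserves homotopies, and takes levelwise
weak equivalences of Reedy cofibrant objects to weak equivalences.
\item There is a natural isomorphism
$\sigma\colon\re{\Sigma X_*}\to\Sigma\re{X_*}$.
\item The adjoint $\gamma\colon\re{\Omega Z_*}\to\Omega\re{Z_*}$ of
$\re{\varepsilon}\circ\sigma^{-1}$ is a weak equivalence if every $Z_q$ is
$\Omega$-connective.
\end{enumerate}
Here $Z$ is \emph{$\Omega$-connective} if $\zeta\colon\re{D_*Z}\to Z$ is a weak
equivalence.
\end{ass}

Since $D_*\Sigma X$ is split, every $\Sigma X$ is $\Omega$-connective.

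\begin{ass}\label{C}
There is a natural isomorphism $\nu\colon\re{\bC X_*}\to\bC\re{X_*}$ with
$\nu\circ\re{\eta}=\eta$ and $\nu\circ\re{\mu}=\mu\circ\bC\nu\circ\nu$, where
$\mu$ is the product of $\bC$. Thus simplicial algebras realize to algebras,
with action $\re{\theta}\circ\nu^{-1}$, and $\nu$ is an isomorphism of algebras
$\re{FX_*}\to F\re{X_*}$. We require $\gamma$ to be a map of algebras.
\end{ass}

\begin{conv}\label{conv}
We keep the standing conventions of \cite[Section 2.1]{KMZ} and
\cite[Section 2]{KMZ0}. Objects are good (for example, nondegenerately based)
and simplicial bar constructions are Reedy cofibrant wherever Assumption \ref{B}
needs this. The two iterated realizations of a bisimplicial object of $\sS$ are
naturally isomorphic. A constant simplicial object realizes to its value,
compatibly with this isomorphism and with $\sigma$ and $\nu$.
\end{conv}

The comparison maps respect the units and counits of both adjunctions:
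\begin{equation}\label{mates}
\begin{aligned}
\varepsilon\circ\Sigma\gamma\circ\sigma&=\re{\varepsilon}, &\qquad
\Omega\sigma\circ\gamma\circ\re{\eta}&=\eta,\\
\theta\circ\nu&=\re{\theta}, &
\nu\circ\re{\eta}&=\eta .
\end{aligned}
\end{equation}
The top right identity holds because the adjoint of $\gamma\circ\re{\eta}$ is
$\re{\varepsilon}\circ\re{\Sigma\eta}\circ\sigma^{-1}=\sigma^{-1}$. The others
hold by definition or assumption.

\subsection{Assumptions D and E: group completion and approximation}

\begin{ass}\label{D}
The functor $U$ factors as $\Alg\to\sH\to\sT$, and a map in $\sH$ is a weak
equivalence if it is one in $\sT$. The category $\sH$ has a class of
\emph{grouplike} objects, closed under weak equivalence, and a class of
\emph{group completions}, whose targets are grouplike. A map between grouplike
objects is a group completion if and only if it is a weak equivalence. For a
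commutative square
\[
\begin{tikzcd}
X\ar[r,"f"]\ar[d,"u"']&X'\ar[d,"v"]\\
W\ar[r,"j"']&W'
\end{tikzcd}
\]
in $\sH$ with $W$ and $W'$ grouplike, the following hold.
\begin{enumerate}[(1)]
\item If $f$ and $j$ are weak equivalences, then $u$ is a group completion if
and only if $v$ is.
\item If $u$ and $v$ are group completions and $f$ is a weak equivalence, then
$j$ is a weak equivalence.
\item If $X'$ is grouplike and $v$ and $j$ are weak equivalences, then $f$ is a
group completion if and only if $u$ is.
\item If $f$ and $u$ are group completions, then $v$ is a weak equivalence if
and only if $j$ is.
\end{enumerate}
Finally, every $\OC Z$ is grouplike, and there is a functor
$\bG\colon\Alg\to\sH$ with a natural group completion $g\colon Y\to\bG Y$.
\end{ass}

\begin{lem}\label{G}
Let $f\colon Y\to Y'$ be a map of algebras.
\begin{enumerate}[(i)]
\item If $f$ is a weak equivalence, then so is $\bG f$.
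\item If $Y'$ is grouplike, then $g\colon Y'\to\bG Y'$ is a weak equivalence,
and $f$ is a group completion if and only if $\bG f$ is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
In (ii), $g\colon Y'\to\bG Y'$ is a group completion between grouplike objects.
For the rest, apply (2), (3), and (4) to the square $g\circ f=\bG f\circ g$.
\end{proof}

\begin{ass}[Approximation theorem]\label{E}
The map $\alpha\colon FX\to\OC\Sigma X$ is a group completion for every $X$ in
$\sT$.
\end{ass}

\begin{defn}\label{hom}
Group completion is \emph{homological} if it is detected as follows by a family
of functors $X\mapsto X^i$ from $\sT$ to spaces. These functors preserve weak
equivalences and carry $\sH$ to homotopy associative and commutative Hopf spaces
and Hopf maps. A map $X\to W$ in $\sH$ with $W$ grouplike is a group completion
exactly when, for all $i$ and all fields $k$, it exhibits $\pi_0W^i$ as the
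Grothendieck group of $\pi_0X^i$ and $H_*(W^i;k)$ as the localization of the
ring $H_*(X^i;k)$ at $\pi_0X^i$.
\end{defn}

The identity functor gives the notion used for $n$-fold loop spaces when
$2\le n\le\infty$. The fixed point functors give its equivariant version.

\section{Proofs of Theorems \ref{rec} and \ref{mon}}\label{PROOFS}

Define $\ol Y=\re{R_*Y}$; this is the bar construction $B(\bC,\bC,Y)$. The map
of algebras $\zeta\colon\ol Y\to Y$ is a homotopy equivalence in $\sT$ because
$UR_*Y$ is split. The object $B(\bG\bC,\bC,Y)$ in \eqref{star} is
$\re{\bG R_*Y}$, realized in $\sT$.

\subsection{Two lemmas about realization}

\begin{lem}\label{commute}
For simplicial algebras $W_*$, there is a natural isomorphism
$\SC\re{W_*}\cong\re{\SC W_*}$.
\end{lem}

\begin{proof}
Let $\phi\colon\SC\re{W_*}\to\re{\SC W_*}$ be adjoint to the map of algebras
$\gamma\circ\re{\etC}$. If $W_*=FX_*$ for a simplicial object $X_*$ of $\sT$,
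then $\re{W_*}\cong F\re{X_*}$, and $\gamma\circ\re{\etC}$ restricts to
$\gamma\circ\re{\eta}$ on $\re{X_*}$. By \eqref{mates}, $\phi$ is then the
isomorphism $\sigma^{-1}$.

In general, the coequalizer $F\bC W_*\rightrightarrows FW_*\to W_*$ is a split
coequalizer of simplicial objects of $\sT$. Its realization is a split
coequalizer in $\sT$, hence a coequalizer of algebras \cite[VI.7]{MacLane}.
Since $\SC$ and realization in $\sS$ are left adjoints, both the source and the
target of $\phi$ preserve this coequalizer. Thus $\phi$ is an isomorphism.
\end{proof}

\begin{lem}\label{double}
For $A=\ol Y$, both augmentations
\[
\zeta\colon\re{D_*\SC A}\longrightarrow\SC A
\qquad\text{and}\qquad
\zeta\colon\re{\SC R_*A}\longrightarrow\SC A
\]
are weak equivalences. In particular, $\SC\ol Y$ is $\Omega$-connective.
\end{lem}

\begin{proof}
Let $\Psi_*$ be either of the augmented simplicial functors $D_*\SC$ and
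$\SC R_*$, so that $\Psi_{-1}=\SC$. Put $W_*=R_*Y$, so that $A=\re{W_*}$ and
each $W_q$ is free. Moving realization inward one functor at a time, by
$\sigma$, $\gamma$, $\nu$, and Lemma \ref{commute}, gives maps
\[
\re{\Psi_pW_*}\longrightarrow\Psi_pA\qquad(p\ge-1).
\]
They are weak equivalences, since $\gamma$ is only used on simplicial objects
that are levelwise of the form $\Sigma X$. They commute with the faces and
degeneracies in $p$, by \eqref{mates} and naturality. We obtain a commutative
diagram
\[
\begin{tikzcd}
\bigl|\,q\mapsto\re{\Psi_*W_q}\,\bigr|\ar[r,"\cong"]\ar[dr,"\re{\zeta}"']
&\bigl|\,p\mapsto\re{\Psi_pW_*}\,\bigr|\ar[r,"\simeq"]\ar[d,"\zeta"]
&\re{\Psi_*A}\ar[d,"\zeta"]\\
&\re{\SC W_*}\ar[r,"\cong"']&\SC A .
\end{tikzcd}
\]
Each $\Psi_*W_q$ is split, by Section \ref{RES}, because $W_q$ is free. Hence
the diagonal arrow is a weak equivalence, and so is the right vertical arrow.
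\end{proof}

\subsection{The recognition principle}

Fix an algebra $Y$, and put $A=\ol Y$ and $L=\OC\SC$. The functor $L$ takes
grouplike values.

\begin{prop}\label{key}
In the sequence
\begin{equation}\label{three}
\re{R_*A}\xrightarrow{\ \re{g}\ }\re{\bG R_*A}\xrightarrow{\ \zeta\ }\bG A
\xrightarrow{\ \bG\etC\ }\bG LA ,
\end{equation}
the composite of the first two arrows is the weak equivalence $\re{R_*A}\to A$
followed by $g\colon A\to\bG A$. The composite of the last two arrows is a weak
equivalence.
\end{prop}

\begin{proof}
The following diagram in $\sT$ commutes by the naturality of $g$ and $\etC$.
\begin{equation}\label{ladder}
\begin{tikzcd}[column sep=large]
\re{R_*A}\ar[r,"\re{g}"]\ar[d,"\zeta"',"\simeq"]
&\re{\bG R_*A}\ar[r,"\re{\bG\etC}","\simeq"']\ar[d,"\zeta"']
&\re{\bG LR_*A}\ar[d,"\zeta"']
&\re{LR_*A}\ar[l,"\re{g}"',"\simeq"]\ar[d,"\zeta"',"\simeq"]\\
A\ar[r,"g"']
&\bG A\ar[r,"\bG\etC"']
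&\bG LA
&LA\ar[l,"g","\simeq"']
\end{tikzcd}
\end{equation}
The left square is the first claim. We check the other arrows marked $\simeq$.
The two that point left are weak equivalences because $g$ is one on grouplike
algebras. On the free algebras $R_qA$ the unit $\etC$ is $\alpha$, so
$\re{\bG\etC}$ is a weak equivalence by Assumption \ref{E} and Lemma
\ref{G}(ii). The rightmost vertical arrow is the composite
\[
\re{\Omega\SC R_*A}\xrightarrow{\ \gamma\ }\Omega\re{\SC R_*A}
\xrightarrow{\ \Omega\zeta\ }\Omega\SC A .
\]
Here $\gamma$ is a weak equivalence because $\SC R_qA=\Sigma\bC^qA$ is
$\Omega$-connective, and $\Omega\zeta$ is one by Lemma \ref{double}. The right
square now shows that the third vertical arrow is a weak equivalence, and the
middle square gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}, in the cases of Theorem \ref{precise}]
By Lemma \ref{G}(ii), $\etC\colon A\to LA$ is a group completion if and only if
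the last arrow $\bG\etC$ of \eqref{three} is a weak equivalence. If that holds
and $Y$ is grouplike, then $A$ is grouplike and $\etC$ is itself a weak
equivalence.

\emph{The grouplike case.} Here $g\colon A\to\bG A$ is a weak equivalence. Thus
both composites in Proposition \ref{key} are weak equivalences, and two out of
six applies.

\emph{Case} (a). Now \eqref{three} is a sequence of maps of algebras, so we may
apply $\bG$ to it. Both composites become weak equivalences, by Lemma \ref{G}.
By two out of six, $\bG\bG\etC$ is a weak equivalence. So is $\bG\etC$, since
$g$ is a weak equivalence on its source and target.

\emph{Case} (b). Apply $H_*=H_*((-)^i;k)$ to \eqref{three}. By Proposition
\ref{key}, the ring map $(\bG\etC)_*$ is surjective, and it is injective on the
image of $\zeta_*$, which contains the image of
$g_*\colon H_*A\to H_*\bG A$. Every element of the localization $H_*\bG A$ is a
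unit multiple of an element of the image of $g_*$. Hence $(\bG\etC)_*$ is an
isomorphism. Looking at degree zero, $\bG\etC$ also induces an isomorphism of
groups on $\pi_0$. It is therefore a group completion between grouplike objects,
that is, a weak equivalence.

\emph{Case} (c). The middle arrow of \eqref{three} is a weak equivalence, and
two out of three applies.
\end{proof}

\subsection{The homotopical monadicity theorem}

The following argument uses Theorem \ref{rec} only for grouplike algebras, so it
completes the proof of Theorem \ref{precise}.

\begin{proof}[Proof of Theorem \ref{mon}]
Put $\bE Y=\SC\ol Y$. This is $\Omega$-connective by Lemma \ref{double}. By
Lemma \ref{commute} it is the realization of a simplicial object with
$q$-simplices $\Sigma\bC^qY$, so $\bE$ preserves weak equivalences. The functor
$\OC$ preserves weak equivalences and takes grouplike values. Thus both functors
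pass to the homotopy categories in question, where
$u=\etC\circ\zeta^{-1}\colon Y\to\OC\bE Y$ is a natural isomorphism by Theorem
\ref{rec}.

For $\Omega$-connective $Z$, let $\xi\colon\bE\OC Z\to Z$ be adjoint to
$\zeta\colon\ol{\OC Z}\to\OC Z$, so that
\[
\OC\xi\circ\etC=\zeta .
\]
Since $\OC Z$ is grouplike, $\etC$ is a weak equivalence here. Hence so are
$\Omega\xi$, each $D_q\xi$, and $\re{D_*\xi}$. The source and target of $\xi$
are $\Omega$-connective, so $\xi$ is a weak equivalence. The natural
isomorphisms $u$ and $\xi$ therefore give an equivalence of homotopy categories.
The displayed equation is one triangle identity, and for an equivalence either
triangle identity implies the other.
\end{proof}

\section{Can the condition on the group completion functor be dropped?}
\label{SHARP}

\begin{rem}
Theorem \ref{rec}, with $\ol Y$ the bar construction, implies \eqref{star}.
Indeed, if $\bG\etC$ is a weak equivalence, then so is the middle arrow of
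\eqref{three}. This is \eqref{star} for $\ol Y$, and it passes to $Y$ because
$\bG$ and $\re{\bG R_*(-)}$ preserve weak equivalences. Thus in cases (a) and
(b), \eqref{star} is a corollary of the proof.

The noncommutative group completions used in \cite[Section 5]{KMZ}, as for
$1$-fold loop spaces, fall under (c) rather than (a) or (b). For those, the part
of Theorem \ref{rec} about algebras that are not grouplike still relies on the
commutation of $\bG$ with realization \cite[Section 3]{BBPTY}.
\end{rem}

\begin{exmp}\label{counter}
We show that Assumptions \ref{A} through \ref{E}, even with two out of six, do
not imply Theorem \ref{rec}. Let $\sT$ be sets, $\sS$ abelian groups, $\Sigma$
the free abelian group functor, and $\bC$ the free commutative monoid monad. Let
homotopy be equality, let the weak equivalences be the isomorphisms, and let
realization be the colimit. Since $\Omega$ and $\bC$ preserve reflexive
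coequalizers, Assumptions \ref{A}, \ref{B}, and \ref{C} hold. Here $LY$ is the
Grothendieck group of $Y$.

Let $Y^c$ be the image of $Y$ in $LY$. Let $KY$ be the based set obtained from
$\{a\in LY\mid 2a\in Y^c\}$ by collapsing the subset $Y^c$ to a point, and put
$\Phi Y=LY\times KY$. Then $\Phi$ is a functor to sets, $\Phi Y=\Phi Y^c$, and
$KY$ is a point if $Y$ is free or is a group.

Let $\sH$ be the full subcategory of $\Alg\times\{0\to1\}$ consisting of all
$(Y,0)$ and of those $(Y,1)$ with $Y$ cancellative. Embed $\Alg$ by
$Y\mapsto(Y,0)$. Define a faithful functor $\sH\to\sT$ by $(Y,0)\mapsto Y$ and
$(Y,1)\mapsto\Phi Y$, using the natural map $y\mapsto(\etC y,*)$ over $0\to1$.
Call $(Y,i)$ grouplike if $i=1$ or $Y$ is a group; its underlying set is then
naturally $\Phi Y$. Call a map with grouplike target a group completion if
$\Phi$ takes its homomorphism to a bijection.

If $(X,0)\to(Y,1)$ is a weak equivalence, then $X\cong LY$ is a group. Thus
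every weak equivalence in $\sH$ is an isomorphism or a map between grouplike
objects. It follows that grouplike objects are closed under weak equivalence and
that $\Phi$ inverts weak equivalences. Properties (1) through (4) now follow
from two out of three for bijections. With $\bG Y=(Y^c,1)$, Assumptions \ref{D}
and \ref{E} hold.

Take $Y=\{0,2,3,4,\dots\}$. Then $LY=\mathbb{Z}$ and $KY$ has two points, so
$\Phi\etC\colon\mathbb{Z}\times KY\to\mathbb{Z}$, which is the projection, is
not a bijection. Any replacement $\ol Y$ is isomorphic to $Y$, so its unit is
not a group completion.
\end{exmp}

\end{document}
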